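# Eminent pre-Nichols algebras of super and standard type: a proof by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono, Campagnolo and Sanmarco determined the eminent pre-Nichols algebras of super and standard type by examining the defining relations one at a time. We give a short proof of their theorem. Reflections reduce the problem to the quantum Serre relations and powers of generators, and these are handled by growth tests in rank two. We use no computer calculation. We do not use the general theorem that finite Gelfand–Kirillov dimension forces a finite root system.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic zero. Let $V$ have basis $x_1,\dots,x_\theta$ and braiding $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$. Its *diagram* has vertices labelled $q_{ii}$, and an edge labelled $\tilde q_{ij}=q_{ij}q_{ji}$ whenever this scalar is not $1$. We write a path as $(q_{11},\tilde q_{12},q_{22},\tilde q_{23},q_{33},\dots)$. Brackets are braided commutators, and $x_{i_1\dots i_n}=[x_{i_1},x_{i_2\dots i_n}]$.

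A *pre-Nichols algebra* is a quotient of $T(V)$ by an $\mathbb N$-graded braided Hopf ideal contained in degrees $\ge2$. It need not be $\mathbb Z^\theta$-graded. It is *eminent* if it has finite GK-dimension and every pre-Nichols algebra of finite GK-dimension is a quotient of it, by a map that is the identity on $V$.

Throughout, the diagram of $V$ is connected, $\theta\geq2$, and the Nichols algebra $\mathcal B(V)$ is finite-dimensional. The last condition is the setting in which Angiono's distinguished pre-Nichols algebra $\widetilde{\mathcal B}$ is defined. For a root of unity $p\ne\pm1$, put

$$X_2=(p,p^{-1},-1,p,p^{-1}),\quad X_{123}=(-1,p,-1,p^{-1},-1),\quad X_{13}=(-1,p^{-1},p,p^{-1},-1).$$

These are the diagrams $\mathbf A_3(q|\mathbb J)$ with $\mathbb J=\{2\},\{1,2,3\},\{1,3\}$.

**Theorem 1** ([ACS]).

1. *$\widetilde{\mathcal B}$ is eminent if $V$ is of Cartan type $G_2$, of standard type $B_\theta$ or $G_2$, or of super type other than $X_2$ and $X_{123}$.*
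2. *For $X_2$, the algebra $\widehat{\mathcal B}=T(V)/\langle x_2^2,x_{13},x_{112},x_{332}\rangle$ is an eminent pre-Nichols algebra of GK-dimension $3$.*
3. *For $X_{123}$, the same holds for $\widehat{\mathcal B}=T(V)/\langle x_1^2,x_2^2,x_3^2,x_{213},[x_{123},x_2]\rangle$.*

**Previous work.** The question was raised in [An]. Most Cartan types were settled in [ASa], and the modular and unidentified types in [ACS2]. The only proof of Theorem 1 that I know is that of [ACS]. For each defining relation of $\widetilde{\mathcal B}$, it proves primitivity and then excludes an enlarged diagram, often by searching Heckenberger's tables [H2]. It uses GAP in type $G_2$. It also assumes that Nichols algebras of diagonal type with finite GK-dimension have finite root systems, which was proved later, with computer assistance, in [AG1, AG2].

**What is new.** The statement is that of [ACS]. The proof is new, and rests on two results that do not mention the type of $V$.

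- Theorem 3 reduces eminence to a condition on Serre elements and powers of generators. The higher relations of $\widetilde{\mathcal B}$ never appear.
- Proposition 7 shows that a Serre element can survive only over three diagrams of rank two. It needs the finiteness theorem only in rank two and for one affine diagram.

Section 5 rules out these three configurations. Section 6 treats $X_2$, $X_{123}$ and $X_{13}$, without constructing PBW bases.

**Credit for ideas.** Reflecting pre-Nichols algebras is the method of Heckenberger and Schneider in the finite-dimensional case [HS2, §13.5 and Ch. 15]. Here we must also allow non-nilpotent generators and ideals that are not multigraded. Lemma 6 is a variant of the subquotient technique of [AAH, AG1] and of slope subalgebras [N]. The use of proportional degrees also comes from [AAH].

## 2. Notation and quoted results

Let $\Gamma=\mathbb Z^\theta$, with basis $(\alpha_i)$ and bicharacter $\chi(\alpha_i,\alpha_j)=q_{ij}$. Put

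$$\tilde\chi(\beta,\gamma)=\chi(\beta,\gamma)\chi(\gamma,\beta),\qquad \Lambda=\{\beta\in\Gamma:\tilde\chi(\beta,\cdot)=1\}.$$

Connectedness gives $\alpha_i\notin\Lambda$. The *label* of $\beta$, or of an element of degree $\beta$, is $\chi(\beta,\beta)$. Its order is $N_\beta$, and $N_i=N_{\alpha_i}$. *Multigraded* means $\Gamma$-graded, and $H_R$ denotes the Hilbert series. A braided vector space is *tame* if its Nichols algebra has finite GK-dimension. Tameness passes to subdiagrams.

Write $(n)_a=1+a+\dots+a^{n-1}$. For $i\neq j$, let $m_{ij}$ be the least $n\geq 0$ with $(n+1)_{q_{ii}}(1-q_{ii}^n\tilde q_{ij})=0$. The elements $u_n=(\operatorname{ad}x_i)^nx_j$ satisfy the standard formula

$$\Delta u_n=u_n\otimes1+\sum_{k=0}^n\binom nk_{q_{ii}}\prod_{l=k}^{n-1}(1-q_{ii}^l\tilde q_{ij})\;x_i^{n-k}\otimes u_k.\tag{1}$$

For a basis $E=(\beta_j)$ of $\Gamma$, let $V_E$ have one generator of each degree $\beta_j$, with braiding given by $\chi$. The *reflection* of $E$ at $\beta_i$ consists of $-\beta_i$ and the $\beta_j+m_{ij}\beta_i$ for $j\neq i$, where $m_{ij}$ is computed in $V_E$. A basis is *admissible* if it arises from $(\alpha_i)$ by reflections.

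We quote five general results.

**(Q1) Roots** ([H1]; see [An, §2]). Each admissible $E$ has a finite set $\Delta_+^E\subset\mathbb NE$ of positive roots, and $H_{\mathcal B(V_E)}=\prod_{\gamma\in\Delta^E_+}(N_\gamma)_{t^\gamma}$. Reflection at $\alpha$ replaces $\alpha$ by $-\alpha$ in this set. Starting from $E$, one can reflect successively at $\gamma_1,\dots,\gamma_\ell$, where each element of $\Delta_+^E$ occurs once, and arrive at $-E$.

A root $\gamma$ is *Cartan* if $N_\gamma\gamma\in\Lambda$. Let $\mathfrak O$ be the set of positive Cartan roots of $V$.

**(Q2)** ([An, §3]). $\widetilde{\mathcal B}$ is a multigraded pre-Nichols algebra with Hilbert series $H_{\mathcal B(V)}\prod_{\gamma\in\mathfrak O}(1-t^{N_\gamma\gamma})^{-1}$.

**(Q3) Freeness** ([A+, Prop. 3.6(a)]). A connected Hopf algebra in a Yetter–Drinfeld category is a free left and right module over every Hopf subalgebra.

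**(Q4) Partial duality** ([HS1, Thm. 7.1]; see also [BLS]). Work in the category of $\Gamma$-graded spaces braided by $\chi$. Let $B=\Bbbk[x]/(x^N)$ and $B'=\Bbbk[x']/(x'^N)$ be the Nichols algebras on generators of degrees $\alpha$ and $-\alpha$, where $1<N=N_\alpha<\infty$. There is a braided monoidal isomorphism $\Omega$ from Yetter–Drinfeld modules over $B$ to those over $B'$. It is the identity on underlying graded spaces and maps.

**(Q5) Growth** ([AAH, Thm. 1.2]). A tame braiding of diagonal type and rank two has a finite root system. A braiding of affine Cartan type is not tame.

From [AA] we also take the diagrams named in Theorem 1, and the defining presentation of $\widetilde{\mathcal B}$ for $X_2$, $X_{123}$ and $X_{13}$.

Let $R=T(V)/J$ be any pre-Nichols algebra. Since $J\cap V=0$, the braiding interchanges $V\otimes J$ and $J\otimes V$. Hence $J$ is stable under the diagonal operators $\chi(\alpha_i,\cdot)$ and $\chi(\cdot,\alpha_i)$. So $R$ is graded by $\Gamma/\Gamma_0$, where

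$$\Gamma_0=\{\gamma:\ |\gamma|=0,\ \chi(\gamma,\cdot)=\chi(\cdot,\gamma)=1\}\subset\Lambda$$

and $|\gamma|$ is the total degree. Define

$$F_R=H_R/H_{\mathcal B(V)},\qquad Z(R)=\{z\in R:\ \Delta z\text{ has no component in }R\otimes V\}.$$

Series are taken over $\Gamma$ if $R$ is multigraded, and over $\Gamma/\Gamma_0$ otherwise. Coassociativity gives $\Delta Z(R)\subset R\otimes Z(R)$.

**Lemma 2.**

(a) *A finite-dimensional graded space $W$ of primitive elements in a braided bialgebra of finite GK-dimension is tame.*

(b) *If $0\neq z\in R$ is primitive of degree $\beta$ and label $1$, and $zR=Rz$, then $H_{R/zR}=(1-t^\beta)H_R$.*

(c) *$H_{Z(R)}=F_R$.*

*Proof.* (a) Filter the subalgebra generated by $W$ by the powers of $\Bbbk1+W$. The associated graded algebra is a pre-Nichols algebra of $W$, so it maps onto $\mathcal B(W)$.

(b) In characteristic zero, $\Bbbk[z]$ is a polynomial Hopf subalgebra. By (Q3), $z$ is not a zero divisor.

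(c) By (Q3), the graded dual $R^*$ is free over $\mathcal B(V)^*$, which is generated by $V^*$. The space $Z(R)$ is the annihilator of the one-sided ideal generated by $V^*$. ∎

## 3. Reduction to Serre relations

Call the following elements of $T(V)$ *elementary*:

- $x_i^{N_i}$, when $\alpha_i$ is not Cartan;
- $(\operatorname{ad}x_i)^{m_{ij}+1}x_j$ for $j\ne i$, when $\alpha_i$ is Cartan or $m_{ij}<N_i-1$.

In the second case $\tilde q_{ij}=q_{ii}^{-m_{ij}}$. Elementary elements are therefore primitive, by (1) and the quantum binomial formula. Their vanishing implies all the Serre relations $(\operatorname{ad}x_i)^{m_{ij}+1}x_j=0$, because $(\operatorname{ad}x_i)^{N_i}=\operatorname{ad}(x_i^{N_i})$.

Let $V[\beta]$ be obtained from $V$ by adding a generator of degree $\beta$. Call $V$ *rigid* if $V[\beta]$ is not tame for any degree $\beta$ of an elementary element. Rigidity has two consequences.

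- Elementary elements vanish in every pre-Nichols algebra of finite GK-dimension, by Lemma 2(a).
- Their degrees lie outside $\Lambda$, since adding an isolated vertex preserves tameness.

**Theorem 3.** *If $V_E$ is rigid for every admissible $E$, then $\widetilde{\mathcal B}$ is eminent.*

For $R_a=T(V)/J_a$, write $R_1\wedge R_2=T(V)/(J_1+J_2)$.

**Lemma 4.** *Let $E'$ be the reflection of an admissible basis $E$ at $\alpha=\beta_i$, and let $N=N_\alpha$. Let $R$ be a multigraded pre-Nichols algebra of $V_E$ in which $(\operatorname{ad}x_i)^{m_{ij}+1}x_j=0$ for all $j\ne i$. One can attach to each such $R$ a multigraded pre-Nichols algebra $R'$ of $V_{E'}$, so that $(R_1\wedge R_2)'=R_1'\wedge R_2'$ and*

$$F_{R'}=\begin{cases}F_R&\text{if }x_i^N=0\text{ in }R,\\(1-t^{N\alpha})F_R&\text{otherwise.}\end{cases}\tag{2}$$

*If $R$ has finite GK-dimension, so does $R'$.*

*Proof.* The element $x_i^N$ is primitive of label $1$, and $[x_i^N,x_j]=(\operatorname{ad}x_i)^Nx_j=0$ for $j\neq i$. Replace $R$ by $R/(x_i^N)$. This operation commutes with $\wedge$, and by Lemma 2(b) it accounts for the factor in (2). So we may assume that $R$ is a quotient of

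$$S=T(V_E)/\langle x_i^N,\ (\operatorname{ad}x_i)^{m_{ij}+1}x_j\ (j\ne i)\rangle.$$

The projection onto $B=\Bbbk[x_i]/(x_i^N)$ gives $S=K\#B$, where $K$ is a Hopf algebra in Yetter–Drinfeld modules over $B$. For $j\ne i$, let $L_j\subset K$ be the span of the elements $u_0,\dots,u_{m_{ij}}$ of (1). The $L_j$ generate $K$: the subalgebra $K_0$ they generate is $\operatorname{ad}B$-stable, so $K_0B=S$. Each $L_j$ is a simple Yetter–Drinfeld module, since the action raises $n$ and, by (1), the coaction lowers $n$ with nonzero coefficients.

Put $S'=\Omega(K)\#B'$. It is generated by $x'$ and the simple modules $\Omega(L_j)$. The vector $x_j'=u_{m_{ij}}$ is $B'$-coinvariant, because $\deg x'=-\alpha$ and $L_j$ has nothing above $x_j'$. By simplicity, $\Omega(L_j)=B'\cdot x_j'$.

Thus $S'$ is generated by $x'$ and the $x'_j$, whose degrees form $E'$. These generators are primitive for degree reasons. So $S'$ is a multigraded pre-Nichols algebra of $V_{E'}$.

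The projection $S\to B$ factors through $R$. Hence $R=(K/\mathfrak a)\#B$ for a Hopf ideal $\mathfrak a$ of $K$. Define

$$R'=\Omega(K/\mathfrak a)\#B'=S'/(\mathfrak a\otimes B').$$

The assignment $\mathfrak a\otimes B\mapsto\mathfrak a\otimes B'$ preserves sums, which proves compatibility with $\wedge$. By (Q1), both $F_R$ and $F_{R'}$ equal

$$H_{K/\mathfrak a}\Big/\prod_{\gamma\in\Delta_+^E\setminus\{\alpha\}}(N_\gamma)_{t^\gamma},$$

computed in the ring of series supported on $\mathbb NE\cap\mathbb NE'$.

Finally, $H_{R'}=t^{-(N-1)\alpha}H_R$. Finite GK-dimension means that $\sum_{\|\gamma\|\le n}\dim R_\gamma$ is polynomially bounded, for any norm on $\Gamma\otimes\mathbb R$. So it passes to $R'$. ∎

*Proof of Theorem 3.* Call a multigraded pre-Nichols algebra $R$ of some $V_E$ *small* if it has finite GK-dimension or if $F_R$ is supported on $\Lambda$.

**Step 1: small algebras can be reflected.** Elementary elements vanish in a small algebra. Under the first alternative this was noted above. Under the second, they lie in $Z(R)$ and have degree outside $\Lambda$, so Lemma 2(c) applies.

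Lemma 4 therefore applies at every vertex. The extra factor in (2) occurs only when $N\alpha\in\Lambda$, so $R'$ is again small.

**Step 2: small pre-Nichols algebras of $V$ are quotients of $\widetilde{\mathcal B}$.** Reflect $R$ at $\gamma_1,\dots,\gamma_\ell$ as in (Q1), and call the result $R^{(\ell)}$. Let $O(R)\subset\mathfrak O$ be the set of $\gamma_k$ at which the second case of (2) occurs. Then

$$F_{R^{(\ell)}}=F_R\prod_{\gamma\in O(R)}(1-t^{N_\gamma\gamma}).$$

The left side is supported on $-\mathbb N^\theta$ and the right side on $\mathbb N^\theta$. So both equal $1$, and

$$F_R=\prod_{\gamma\in O(R)}(1-t^{N_\gamma\gamma})^{-1}.\tag{3}$$

In particular $\operatorname{GKdim}R=|O(R)|$. By (Q2), $\widetilde{\mathcal B}$ is small and $O(\widetilde{\mathcal B})=\mathfrak O$.

The algebra $R\wedge\widetilde{\mathcal B}$ is also small, being a quotient of $\widetilde{\mathcal B}$. A power of a generator spans its multidegree, so it survives in a multigraded $R_1\wedge R_2$ exactly when it survives in both factors. Since reflection commutes with $\wedge$,

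$$O(R\wedge\widetilde{\mathcal B})=O(R)\cap\mathfrak O=O(R).$$

By (3), the surjection $R\to R\wedge\widetilde{\mathcal B}$ is bijective. So $R$ is a quotient of $\widetilde{\mathcal B}$.

**Step 3: removing the multigrading.** Let $R=T(V)/J$ have finite GK-dimension. Order $\Gamma$ lexicographically. The leading homogeneous components of the elements of $J$ span a multigraded Hopf ideal with the same $\Gamma/\Gamma_0$-graded dimensions as $J$. The corresponding quotient is small. By (3) and Lemma 2(c), all degrees of $Z(R)$ lie in $\Lambda/\Gamma_0$.

Let $J_0$ be the sum of all multigraded Hopf ideals contained in $J$, and let $U=T(V)/J_0$. By maximality of $J_0$:

$(*)$ no nonzero multihomogeneous primitive element of $U$ maps to zero in $R$.

By Step 2 it suffices to show that $Z(U)$ is supported on $\Lambda$. Suppose not. Choose $0\ne z\in Z(U)$ of degree $\beta\notin\Lambda$ with $n=|\beta|$ minimal. Then $n\ge2$. The image of $z$ lies in $Z(R)$, so it is zero.

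Let $2\le a\le n-1$. Suppose the iterated coproduct of $z$ has a nonzero component of degree $(\lambda,\alpha_i,\mu)$ with $|\lambda|=a-1$. Since $\Delta z\in U\otimes Z(U)$, minimality of $n$ puts both $\mu$ and $\alpha_i+\mu$ in $\Lambda$. This is impossible.

Hence the component of $\Delta z$ of total degrees $(a,n-a)$ lies in $Z(U)\otimes Z(U)$. It must vanish, since otherwise minimality gives $\beta\in\Lambda$. Therefore

$$\Delta z=z\otimes1+1\otimes z+\sum_ix_i\otimes w_i.$$

The $w_i$ are primitive by coassociativity, and they map to zero in $R$ because $z$ does. By $(*)$ they vanish. Then $z$ is primitive, contradicting $(*)$. ∎

## 4. When a Serre element can survive

From now on all labels are roots of unity, and $\zeta$ denotes a primitive cube root of unity.

**Lemma 5.**

(a) *If $(a,r,b)$ is tame and $r\ne1$, then none of $a$, $b$, $arb$ equals $1$.*

(b) *If $(p,p^2,p)$ is tame, then $p^2=1$ or $p^3=1$. If $(p,p^2,-p)$ is tame, then $p^2=1$. If $(p,p^4,p^4)$ is tame, then $p^4=1$.*

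*Proof.* (a) The root system is finite by (Q5). So each of $\alpha_1,\alpha_2,\alpha_1+\alpha_2$ is a vertex of some reflected diagram, which is again connected. A non-isolated vertex $\beta_i$ of label $1$ would give infinitely many roots $n\beta_i+\beta_j$.

(b) Suppose the edge label is not $1$. Each diagram is then of Cartan type, so (Q5) gives $m_{12}m_{21}\le3$, and one factor equals $1$.

- In the first diagram both factors equal $\operatorname{ord}p-2$, so $p^3=1$.
- In the second they are $\operatorname{ord}(\pm p)-2$. If one is $1$, the other is $4$.
- In the third, $m_{12}=1$ forces $\operatorname{ord}p=5$ and $m_{21}=4$. Likewise $m_{21}=1$ forces $\operatorname{ord}p=8$ and $m_{12}=4$. ∎

For $W$ of diagonal type, view $\mathcal B(W)$ inside the quantum shuffle algebra. Its elements are combinations of words in the vertices of $W$, and the coproduct is deconcatenation. Subtracting the two shuffle products of a letter $a$ and a word $w$ gives

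$$[a,w]=\sum_{w=w'w''}\chi(a,w')\bigl(1-\tilde\chi(a,w'')\bigr)\,w'aw''.\tag{4}$$

This has three immediate consequences.

- Every word in $x_{i_1\dots i_n}$ ends in $i_n$.
- If $i_1,\dots,i_n$ is an induced path in the diagram, then $x_{i_1\dots i_n}$ is a nonzero multiple of the word $i_1\dots i_n$.
- $[i,i^nj]=(n+1)_{q_{ii}}(1-q_{ii}^n\tilde q_{ij})\,i^{n+1}j$.

Assign integer *weights* to the letters, and extend them additively to words. A nonzero element of positive degree, homogeneous in each letter, is *stable* if its words have weight zero and all their proper nonempty prefixes have positive weight.

**Lemma 6.** *Let $W$ be tame, and let $y,y'\in\mathcal B(W)$ be linearly independent and stable for the same weights. Then $\Bbbk y\oplus\Bbbk y'$ is tame.*

*Proof.* Write $\mathcal B=\mathcal B(W)$, graded by weight, and let $A$ be the subalgebra generated by $y,y'$. The coproduct maps $A$ into the subalgebra $\mathcal B_{\ge0}\otimes\mathcal B$. Dividing by the ideal $\mathcal B_{>0}\otimes\mathcal B$ gives an algebra map $A\to A\otimes A$ for which $y$ and $y'$ are primitive. This makes $A$ a braided bialgebra, and Lemma 2(a) applies. ∎

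In particular, Lemma 6 applies to $x_{i_1\dots i_n}$ and $x_k$ whenever $i_1,\dots,i_n$ is an induced path, $n\geq2$, and $k\ne i_1,i_n$. Indeed, give $i_1$ weight $1$, give $i_n$ weight $-1$, and give all other letters weight $0$. We call this *contracting the path*.

**Proposition 7.** *Consider a diagram $(q,r,s)$ with $q,s\ne1$ and $r=q^{-m}$, where $0\le m<\operatorname{ord}q$. Add a vertex $3$ of degree $(m+1)\alpha_1+\alpha_2$. If the resulting space $W$ is tame, then*

$$(q,r,s)=(-1,1,-1),\quad(\zeta,\zeta^{-1},\zeta)\quad\text{or}\quad(-1,-1,-1).$$

*Proof.* The new labels are

$$q_{33}=q^{m+1}s,\qquad\tilde q_{13}=q^{m+2},\qquad\tilde q_{23}=q^{-m(m+1)}s^2.$$

Suppose first that no path joins $2$ and $3$. Then $s^2=q^{m(m+1)}$.

- If $m=0$, then $s=-1$. The vertices $1,3$ form $(q,q^2,-q)$, so $q=-1$ by Lemma 5(b).
- If $m>0$, then $q^{m+2}=1$ and $(q,r,s)=(q,q^2,\pm q)$ with $q^2\neq1$. Lemma 5(b) gives $(\zeta,\zeta^{-1},\zeta)$.

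Now suppose that a path joins $2$ and $3$. If $\tilde q_{23}\ne1$, put $k=0$ and $y_0=x_{32}$. Otherwise $3,1,2$ is an induced path, and we put $k=1$ and $y_1=x_{312}$. In both cases $k\le m$, and $y_k$ is a nonzero multiple of the word $3\,1^k\,2$. By (4), $y_{k+1}=[x_1,y_k]$ is the same multiple of

$$(1-q^{2k+2})\cdot 1\,3\,1^k\,2\;+\;q_{13}(k+1)_q(1-q^kr)\cdot 3\,1^{k+1}\,2.\tag{5}$$

Choose $n\in\{k,k+1\}$ so that $m+1+n=2b$ is even.

*Claim: if $y_n\ne0$, then its label is $1$.* Give the letters $1,2,3$ the weights $1,\,-b,\,b-n$.

- If $n\le m$, then $n<b\le m$. Both $y_n$ and $y=(\operatorname{ad}x_1)^bx_2$ are stable.
- If $n=m+1$, then $b=n$ and $k=m$, so the second term of (5) vanishes. Both $y_n$ and $y=x_3$ are stable.

In $\mathbb Z\alpha_1+\mathbb Z\alpha_2$, the degree of $y$ is $b\alpha_1+\alpha_2$ and the degree of $y_n$ is twice that. So their diagram has the form $(p,p^4,p^4)$. Lemmas 6 and 5(b) prove the claim.

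Contracting the path shows that the pair $x_1,y_k$ is tame. Its edge label is $q^{2k+2}$. If this were not $1$, then $y_k$ and $y_{k+1}$ would both be nonzero by (5), and both would have label different from $1$ by Lemma 5(a). That contradicts the claim. Hence $q^{2k+2}=1$.

If $k=0$, then $q=-1$ and $\tilde q_{23}=s^2\ne1$. Both values of $m$ are impossible.

- For $m=0$, the vertices $2,3$ form $(s,s^2,-s)$, which is not tame.
- For $m=1$, they form $(s,s^2,s)$, so $s^3=1$. The claim gives $s^4=1$, so $s=1$.

If $k=1$, then $q^4=1$, $m\neq0$, $q^{m+2}\ne1$ and $s^2=q^{m(m+1)}$. There are three possibilities.

- If $q=-1$, then $(q,r,s)=(-1,-1,-1)$.
- If $\operatorname{ord}q=4$ and $m=3$, then $s=-1$ and $qrs=1$, contrary to Lemma 5(a).
- If $\operatorname{ord}q=4$ and $m=1$, then $W$ is the path $(q,q^{-1},q,q^{-1},q^{-1})$. This has affine Cartan type $G_2^{(1)}$, contrary to (Q5). ∎

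## 5. Rigidity

Each diagram in Theorem 1 has one of the following shapes, and the family of these diagrams is closed under reflections [AA, §§4–6].

A *$p$-chain*, for $p\ne\pm1$, is a path with edge labels $p^{\pm1}$ and vertex labels $p^{\pm1}$ or $-1$. Two edges meeting at a vertex of the chain are mutually inverse exactly when that vertex has label $-1$. Attachments below are made at the last vertex of the chain. In the last three rows $\operatorname{ord}q\ge4$.

| Type | Diagrams |
|---|---|
| $\mathbf A$ | A $q$-chain with at least one vertex $-1$. |
| $\mathbf B$ | A $q^2$-chain, with a leaf $q$ attached by an edge $q^{-2}$. |
| standard $B$ | A $(-\zeta)$-chain, with a leaf $\zeta$ attached by an edge $-\zeta$. |
| $\mathbf D$, $\theta\ge3$ | A $q$-chain with one of three attachments: a leaf $q^2$ by an edge $q^{-2}$; two leaves $q^{-1}$ by edges $q$; two vertices $-1$ by edges $q^{-1}$, joined to each other by an edge $q^2$. |
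| $\mathbf D(2,1;\alpha)$ | $(q,q^{-1},-1,r^{-1},r)$, or a triangle with vertices $-1$ and edges $q,r,s$. Here $qrs=1$ and $q,r,s\ne1$. |
| $\mathbf F(4)$ | $\Phi_1=(q^2,q^{-2},q^2,q^{-2},q,q^{-1},-1)$; $\Phi_2=(q^2,q^{-2},q^2,q^{-2},-1,q,-1)$; $\Phi_3=(q^2,q^{-2},q^2,q^{-2},-1,q^3,q^{-3})$; $(q^2,q^{-2},q,q^{-1},-1,q^3,q^{-3})$; or $(q^2,q^{-2},-1,q^2,-1)$ with a fourth vertex joined to vertices $2,3$, having label $q$ and edges $q^{-1},q^{-1}$, or label $-1$ and edges $q,q^{-3}$. |
| $\mathbf G(3)$ | $(-1,q^{-1},q,q^{-3},q^3)$; $(-1,q,-1,q^{-3},q^3)$; $(-q^{-1},q^2,-1,q^{-3},q^3)$; or $(-1,q^{-1},q,q^{-2},-1)$ closed up by an edge $q^3$. |
| $G_2$ | $(q,q^{-3},q^3)$; or, for $\operatorname{ord}q=8$, one of $(q^2,q,q^{-1})$, $(q^2,q^3,-1)$, $(q,q^5,-1)$. |

We read off three facts.

- **(L1)** Every triangle has at least two vertices labelled $-1$ and at most one edge labelled $-1$.
- **(L2)** No edge labelled $-1$ ends at a vertex whose label has order $3$.
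- **(L3)** A diagram has two edges labelled $-1$ only in type $\mathbf F(4)$ with $q^2=-1$.

**Proposition 8.** *Every diagram in Theorem 1 other than $X_{123}$ is rigid.*

*Proof.* Suppose that $V[\beta]$ is tame for an elementary degree $\beta$, and call the new vertex $u$. If $\beta=N_i\alpha_i\notin\Lambda$, then $u$ has label $1$ and is not isolated, contrary to Lemma 5(a). So $\beta=(m_{ij}+1)\alpha_i+\alpha_j$, and Proposition 7 leaves three cases for $(q_{ii},\tilde q_{ij},q_{jj})$. None of them is a whole diagram in the table, so $\theta\ge3$.

**Case $(-1,1,-1)$.** The vertex $u$ has label $1$, so it is isolated. Thus $\tilde q_{ik}\tilde q_{jk}=1$ for all $k\ne i,j$, and the nonadjacent vertices $i,j$ have the same neighbours. They are not two leaves at a fork of type $\mathbf D$, since one of those has label $q^{-1}\neq-1$. So the diagram is a three-vertex path with ends $-1$ and mutually inverse edges.

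In type $\mathbf A$ this is $X_{123}$. In the other types, the table shows that one edge would be $-1$. Then both would be, contrary to (L3).

**Case $(\zeta,\zeta^{-1},\zeta)$.** Again $u$ has label $1$, so $\tilde q_{ik}^{\,2}\tilde q_{jk}=1$ for all $k\ne i,j$. Some such $k$ is adjacent to $i$ or $j$, and by (L1) not to both. This forces $\tilde q_{ik}=-1$, contrary to (L2).

**Case $(-1,-1,-1)$.** Here $m_{ij}=N_i-1$, so $\alpha_i$ is Cartan and all edges at $i$ are $-1$. Since $\beta=2\alpha_i+\alpha_j$, the vertex $u$ is a twin of $j$: it has label $-1$, has the same edges as $j$, and is not adjacent to $j$.

Suppose that $r=\tilde q_{jk}\ne\pm1$ for some $k$, and put $P=q_{kk}r^2$. By (L1), $\tilde q_{ik}=1$, so $i,j,k,u$ is an induced square. Contraction gives two tame pairs:

- $x_j,x_{ku}$, with diagram $(-1,r,-rq_{kk})$;
- $x_{jiu},x_k$, with diagram $(-1,r^2,q_{kk})$.

By Lemma 5(a), $P\ne1$ and $-P\ne1$. By (4), $x_{ijku}$ is a nonzero combination of the words $jiku$ and $jkiu$. So $x_{jku}$ and $x_{ijku}$ are both stable when $j$ has weight $1$, $u$ has weight $-1$, and all other letters have weight $0$. Their diagram is $(P,P^2,-P)$, contrary to Lemmas 6 and 5(b).

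Otherwise all edges at both $i$ and $j$ are $-1$. By (L3) and the table, $q^2=-1$, the diagram is $\Phi_1$, $\Phi_2$ or $\Phi_3$, and $\{i,j\}=\{1,2\}$. Let $w$ be the word $2$ if $j=2$, and the word $21$ if $j=1$. In the three diagrams respectively, take

$$y=x_{3w},\qquad y=x_{43w},\qquad y=x_{343w}.$$

The first two are nonzero because they come from induced paths. In the third, (4) shows that the word $343w$ has coefficient a nonzero multiple of $1-q$. Each $y$ has label $q$.

Obtain $y'$ from $y$ by replacing the last index $j$ by $u$. Give all letters other than $j,u$ weight $1$, and choose the weights of $j,u$ so that $y,y'$ have weight zero. Both are then stable. Their diagram is $(q,q^2,q)$ with $\operatorname{ord}q=4$, contrary to Lemmas 6 and 5(b). ∎

Reflection at the middle vertex interchanges $X_{123}$ and $X_2$. Reflection at an end interchanges $X_{123}$ and $X_{13}$, up to inverting $p$. The remaining vertices of these diagrams are Cartan, and reflection there preserves the diagram. So these three families together are closed under reflections.

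Theorem 3 and Proposition 8 now prove Theorem 1(1) for every diagram except $X_{13}$.

## 6. The three remaining diagrams

We use the defining presentation of $\widetilde{\mathcal B}$ in type $\mathbf A$ ([An, §3], [AA, §5.1]).

For $X_{13}$, the relations are $x_1^2,x_3^2,x_{13},x_{221},x_{223}$. All are elementary, so $\widetilde{\mathcal B}$ is eminent by Proposition 8 and (Q2). This completes part (1).

For the other two diagrams, $\widetilde{\mathcal B}=\widehat{\mathcal B}/\langle z\rangle$, with the following data.

| Diagram | $z$ | $\mathfrak O$ |
|---|---|---|
| $X_2$ | $[x_{123},x_2]$ | $\{\alpha_1,\alpha_3\}$ |
| $X_{123}$ | $x_{13}$ | $\{\alpha_1+\alpha_2,\alpha_2+\alpha_3\}$ |

In both cases $z$ has label $1$. We prove two assertions.

- **(i)** $\widehat{\mathcal B}$ is a pre-Nichols algebra that maps onto every pre-Nichols algebra of finite GK-dimension.
- **(ii)** In $\widehat{\mathcal B}$, the element $z$ is nonzero and commutes with each $x_i$ up to a nonzero scalar.

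These suffice. Indeed, $z$ lies in the lowest degree of the kernel of the Hopf map $\widehat{\mathcal B}\to\widetilde{\mathcal B}$, so it is primitive. Lemma 2(b) gives $H_{\widehat{\mathcal B}}=H_{\widetilde{\mathcal B}}/(1-t^{\deg z})$. By (Q2), $\operatorname{GKdim}\widehat{\mathcal B}=3$.

### The diagram $X_2$

The four relations of $\widehat{\mathcal B}$ are elementary, so Proposition 8 gives (i).

Twisting the multiplication by a bicharacter only rescales braided commutators, and it does not affect (ii). So we may assume

$$q_{21}=q_{23}=q_{13}=q_{31}=1,\qquad q_{12}=p^{-1},\qquad q_{32}=p.$$

Then $d=\operatorname{ad}x_2$ is an odd derivation with $d^2=0$, where $x_2$ is odd and $a=x_1$, $c=x_3$ are even. Write $a'=da$ and $c'=dc$. The relations $x_{13},x_{112},x_{332}$ read

$$ac=ca,\qquad a'a=p\,aa',\qquad c'c=p^{-1}cc'.$$

Applying $d$ to the second gives $(1+p)a'^2=0$, so $a'^2=0$. Applying $d$ to the first gives

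$$w:=a'c-ca'=c'a-ac'.$$

It follows that $a'w+wa'=0$. Also $z=d(ac'-p^{-1}c'a)=a'c'+p^{-1}c'a'$. Therefore

$$za=a'(ac'+w)+(ac'+w)a'=p\,az.$$

The symmetry $a\leftrightarrow c$, $p\leftrightarrow p^{-1}$ gives $zc=p^{-1}cz$. Since $dz=0$, the element $z$ commutes with $x_2$.

Finally, the monomial $x_1x_2x_3x_2$ has coefficient $1$ in $z$. It contains no monomial of a defining relation as a factor, so $z\ne0$. This proves (ii).

### The diagram $X_{123}$

Here $z=x_{13}$ is nonzero for degree reasons. It commutes with $x_1,x_2,x_3$ up to nonzero scalars because $x_1^2=x_{213}=x_3^2=0$. This is (ii).

For (i), let $R$ be a pre-Nichols algebra of finite GK-dimension. Each $x_i^2$ is primitive of label $1$, with degree outside $\Lambda$. So it vanishes in $R$ by Lemmas 2(a) and 5(a).

The element $x_{213}=[x_2,z]$ is primitive, because $z$ is primitive and $\deg z\in\Lambda$. If it survived in $R$, it would give a tame diagram with a twin $u$ of vertex $2$. Contracting the path $2,1,u$ would give the tame pair $x_{21u},x_3$, with diagram $(-p^2,p^{-2},-1)$. This contradicts Lemma 5(a). So $R$ is a quotient of the pre-Nichols algebra

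$$S=T(V)/\langle x_1^2,x_2^2,x_3^2,x_{213}\rangle.$$

Since $\tilde\chi(\alpha_2,\alpha_1+\alpha_2+\alpha_3)=1$, the element $v=x_{2123}$ is a nonzero scalar multiple of $[x_{123},x_2]$. We show that $v$ is primitive in $S$. Let $\bar\Delta$ denote the reduced coproduct.

No left tensor factor of $\bar\Delta v$ involves $x_3$. This follows by induction on the number of brackets, from $\Delta[x_i,y]=[\Delta x_i,\Delta y]$ and $[\Delta x_i,y\otimes1]=[x_i,y]\otimes1$.

On the other hand, $v$ lies in the kernel of $S\to\widetilde{\mathcal B}$, which equals $Sz$ in degrees at most $3$. So $\bar\Delta v\in S\otimes Sz$. Since $x_2^2=0$, comparing degrees gives

$$\bar\Delta v=\lambda\,x_2\otimes x_2z$$

for a scalar $\lambda$. Now $\bar\Delta x_2=0$ and $\bar\Delta(x_2z)\ne0$, so coassociativity forces $\lambda=0$.

Thus $\widehat{\mathcal B}=S/\langle v\rangle$ is a pre-Nichols algebra. The label of $v$ is $1$, and $\tilde\chi(\deg v,\alpha_1)=p^2\ne1$. So $v$ vanishes in $R$ by Lemmas 2(a) and 5(a). This proves (i) and completes the proof of Theorem 1. ∎
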